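\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}[theorem]{Result}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}

\title{\bf Dimension-free calibration of sparse Cholesky emulators for multifidelity computer models with high-dimensional spatial outputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Decisions based on a spatial computer model usually concern regional averages and other aggregates of its $N$ outputs, yet the model can be run only $n\ll N$ times. Sparse Cholesky emulators learn the output cross-covariance by regressing each output on at most $p$ others. The variance of an aggregate then depends on up to $N$ estimated regressions composed with one another. We prove that their errors do not accumulate once $n$ exceeds an absolute multiple of $p$. For every $N$, every choice of neighbor sets and every covariance matrix in the model, however ill-conditioned, the fitted and true fields can be coupled so that their difference has covariance at most $Cp/n$ times the true covariance. With known input correlations, the multifidelity predictive interval for any aggregate has coverage error $O(p/n)$. Neither the bounds nor the sample size requirement involve $N$, even logarithmically. Imperfect neighbor sets add an explicit Kullback--Leibler term. Three examples show that the coupling rate is minimax, that errors can accumulate without bound when $n\le 2p$, and that accuracy for all aggregates at once requires $n$ of order $N$.
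\end{abstract}

\section{Introduction}

Computer models of physical systems return fields on meshes with thousands or millions of nodes, and their cost limits an experiment to a few dozen or a few hundred runs. Gaussian process emulators predict the field at untried inputs. When cheaper versions of the model exist, the autoregressive cokriging model of Kennedy and O'Hagan (2000) combines the fidelity levels. The quantity that matters for a decision is often an aggregate, such as the mean water level over a flood zone, and an emulator can be well calibrated at every node while failing badly for aggregates. In a storm surge study with $9{,}284$ outputs, McCrimmon and Ma (2026) found that nominal $95\%$ intervals for the spatial average covered less than $5\%$ of the time when the outputs were treated as independent.

One of their remedies combines a separable covariance (Conti and O'Hagan, 2010) with the modified Cholesky parameterization of Pourahmadi (1999). The $N$ outputs are ordered, and each is regressed on at most $p$ earlier neighbors. This raised the coverage to about $90\%$. The same regressions are used for spatial covariance estimation (Kidd and Katzfuss, 2022; Derrickson et al., 2026) and in ensemble Kalman filters (Nino-Ruiz et al., 2018). McCrimmon and Ma support the calibration numerically, and they leave open how the neighbor sets affect the estimated cross-covariance. The mathematical difficulty is that the regressions estimate a factor of the \emph{precision} matrix, whereas an aggregate depends on its inverse. That inverse is a sum, over all directed paths in the neighbor graph, of products of coefficients estimated from the same $n$ runs. The paths can be arbitrarily long, and when $N$ is large relative to $n$ some of the regressions may be nearly singular.

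Four lines of earlier work bear on this question. The first gives rates for banded or sparse Cholesky estimators when the eigenvalues of the covariance matrix are bounded away from zero and infinity and $n\gg\log N$ (Bickel and Levina, 2008; Lee et al., 2019; Liu and Ren, 2020; Lee and Lee, 2021). The eigenvalue assumption fails for a continuous field on a fine mesh. The second studies Kullback--Leibler or total variation loss (Verzelen, 2010; Bhattacharyya et al., 2022), for which consistency requires $n$ of order $Np$. The third allows ill-conditioning. Daskalakis et al.\ (2025) recover the graph without a condition number bound, and Chen and Sanz-Alonso (2024) estimate the precision matrix $\Omega$ of an elliptic field, and its Cholesky factor, from polylogarithmically many samples. Their loss $\|\hat\Omega-\Omega\|/\|\Omega\|$ does not control variances of regional averages, which depend on eigenvalues of $\Omega$ that are polynomially smaller than $\|\Omega\|$. The fourth bounds errors in low-dimensional marginals independently of $N$, under a quantitative locality assumption on the target distribution (Cui et al., 2024).

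In this paper, we show that $n\ge Cp$ runs suffice with no assumption on the dimension, the depth of the graph, the size of the coefficients or the condition number. Let $B$ be the Cholesky factor of the true covariance $\Sigma$, and let $\tilde B$ be its maximum likelihood estimate or a posterior draw. If the neighbor sets are correct, then
\[
\E\{(\tilde B-B)(\tilde B-B)^\top\}\preceq \frac{Cp}{n}\,\Sigma
\]
for an absolute constant $C$. The fitted field therefore has small relative error in every direction and in every quadratic Wasserstein distance. We also bound the effect of incorrect neighbor sets and the frequentist coverage error of the multifidelity emulator. To our knowledge, these are the first such guarantees that hold uniformly over all sparse Cholesky models.

The proof writes the error as a martingale whose increments are controlled by the ratio of the fitted covariance of each neighbor set to its sample covariance. Bounding this ratio by H\"older's inequality loses integrability at every layer of the graph, and a union bound over nodes costs $\log N$. We avoid both losses by taking a supremum over moments weighted by Gaussian likelihood ratios. Whenever a local sample covariance is atypical, a rank-one change of the weight gains a factor exponential in $n$, and this closes an induction over the nodes. The moment inequality for one step is a Gaussian case of the uniform smoothness method (Pinelis, 1994; Huang et al., 2022), and the use of likelihood ratios is related to the method of mixtures for self-normalized processes (de la Pe\~na et al., 2009).

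The paper proceeds as follows. Section~\ref{sec:method} states the main theorem and applies it to separable autoregressive cokriging. Section~\ref{sec:testbed} gives three examples that show its sharpness. Section~\ref{sec:elliptic} treats elliptic spatial fields, and Section~\ref{sec:discussion} discusses limitations. Proofs are in the Supplementary Material that follows the references.

\section{Statistical Methodology}\label{sec:method}

\subsection{Notation Setup}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $e_j$ for the $j$th coordinate vector. For symmetric matrices, $P\preceq Q$ means that $Q-P$ is positive semidefinite. For a random vector $X$, let $\|X\|_r=(\E|X|^r)^{1/r}$. The letters $c$ and $C$ denote positive absolute constants, and $C$ may change from line to line. An \emph{aggregate} of an output $y\in\R^N$ is $v^\top y$ for a nonrandom $v\ne0$.

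\subsection{Sparse Cholesky Regression}

\subsubsection{Model Formulation}

Let $Y=[Y_1,\ldots,Y_N]$ be an $n\times N$ matrix whose rows are independent copies of $y\sim\cN(0,\Sigma)$. Here $\Sigma=BB^\top$ is any positive definite matrix, and $B$ is lower triangular with positive diagonal. Fix nonrandom neighbor sets $\cC_j\subset\{1,\ldots,j-1\}$ with $p_j=|\cC_j|\le p$, where $p\ge1$.

Let $a_j$ and $d_j$ be the coefficient vector and residual variance in the population regression of $y_j$ on $y_{\cC_j}$. Place $a_j$ in columns $\cC_j$ of row $j$ of a strictly lower triangular matrix $A$, and let $D=\operatorname{diag}(d_j)$. Then
\begin{equation}\label{eq:vecchia}
B^\circ=(I-A)^{-1}D^{1/2},\qquad \Sigma^\circ=B^\circ B^{\circ\top}
\end{equation}
define the approximation of Vecchia (1988). We measure the quality of the neighbor sets by
\begin{equation}\label{eq:kappa}
\kappa=\operatorname{KL}\{\cN(0,\Sigma)\,\|\,\cN(0,\Sigma^\circ)\}
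=\frac12\sum_{j=1}^N\log\frac{\Var(y_j\mid y_{\cC_j})}{\Var(y_j\mid y_1,\ldots,y_{j-1})}.
\end{equation}
The sparse Cholesky model consists of all $\Sigma$ with $\kappa=0$. Every centered nondegenerate Gaussian Bayesian network with in-degree at most $p$ is of this form.

\subsubsection{Posterior Inference}

Let $X_j=Y_{\cC_j}$, $\hat a_j=(X_j^\top X_j)^{-1}X_j^\top Y_j$ and $\mathrm{RSS}_j=|Y_j-X_j\hat a_j|^2$. We study two fits. The \emph{maximum likelihood fit} is $\tilde a_j=\hat a_j$, $\tilde d_j=\mathrm{RSS}_j/n$. The \emph{posterior fit} is the random draw
\begin{equation}\label{eq:post}
\tilde d_j=\mathrm{RSS}_j/U_j,\qquad
\tilde a_j=\hat a_j+\tilde d_j^{1/2}(X_j^\top X_j)^{-1/2}\zeta_j,
\end{equation}
where $U_j\sim\chi^2_{\nu_j}$ and $\zeta_j\sim\cN(0,I_{p_j})$ are independent of each other, across $j$, and of $Y$. The degrees of freedom are any numbers with $|\nu_j-n|\le p+4$.

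The prior density $\prod_j d_j^{-1}$ gives \eqref{eq:post} with $\nu_j=n-p_j$. The conjugate prior of McCrimmon and Ma (2026), $a_j\mid d_j\sim\cN(0,d_j\tau^2I)$ and $d_j\sim\mathrm{IG}(\eta/2,\lambda/2)$, gives \eqref{eq:post} with $\nu_j=n+\eta$ in the vague limit $\tau\to\infty$, $\lambda\to0$. They use $\eta\le4$. For either fit, define $\tilde B=(I-\tilde A)^{-1}\tilde D^{1/2}$ and $\tilde\Sigma=\tilde B\tilde B^\top$. Expectations are over both the data and the posterior draw.

Our main result is the following theorem, proved in Sections~\ref{s:rec}--\ref{s:main}.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ with the following property. Let $N$, the neighbor sets and $\Sigma$ be arbitrary, let $r\ge2$, and suppose that $p+r\le cn$ and $\kappa\le c$. For either fit and every $v\ne0$, the variance ratio $V(v)=v^\top\tilde\Sigma v/v^\top\Sigma v$ and the factor $\tilde B$ satisfy
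\begin{align}
\|(\tilde B-B)^\top v\|_r&\le C\Big(\frac{p+r}{n}+\kappa\Big)^{1/2}(v^\top\Sigma v)^{1/2},\label{eq:m1}\\
\|V(v)-1\|_r&\le C\Big\{\Big(\frac rn+\kappa\Big)^{1/2}+\frac pn\Big\},\label{eq:m2}\\
|\E V(v)-1|&\le C\Big(\frac pn+\kappa^{1/2}\Big).\label{eq:m3}
\end{align}
\end{theorem}

Theorem~\ref{thm:main} shows that the errors of $N$ composed regressions are of the same order as the error of one. The neighbor sets enter only through a variance term $p/n$ and a bias term $\kappa$. The ordering, the length of the paths and the spectrum of $\Sigma$ play no further role. Taking $r=2$ in \eqref{eq:m1} gives
\begin{equation}\label{eq:loewner}
\E\{(\tilde B-B)(\tilde B-B)^\top\}\preceq C(p/n+\kappa)\,\Sigma .
\end{equation}
For an independent $\varepsilon\sim\cN(0,I)$, the pair $(\tilde B\varepsilon,B\varepsilon)$ couples the fitted and true fields. Hence, for every $Q\succeq0$, the expected squared Wasserstein distance with cost $(y-y')^\top Q(y-y')$ satisfies
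\[
\E\, W_{2,Q}^2\{\cN(0,\tilde\Sigma),\cN(0,\Sigma)\}\le C(p/n+\kappa)\tr(Q\Sigma).
\]
This covers mean square error, discrete Sobolev norms and the Mahalanobis norm with the same constant. The sample covariance also estimates one fixed variance well, but it has no such property: it has rank at most $n$, so for $\Sigma=Q=I$ its squared Wasserstein error is at least $N-n$.

The higher moments give uniformity over families of aggregates. On a fixed subspace of dimension $k$, apply \eqref{eq:m1} with $r=k+x+1$ to a $1/2$-net of at most $5^k$ points, and use Markov's inequality. If $x>0$ and $p+r\le cn$, then with probability at least $1-e^{-x}$ every $v\neq0$ in the subspace satisfies
\begin{equation}\label{eq:subspace}
|V(v)^{1/2}-1|\le C\{(p+k+x)/n+\kappa\}^{1/2}.
\end{equation}

The constants produced by the proof of Theorem~\ref{thm:main} are large. If a term $\log N$ is allowed, the first step of the argument alone gives small ones; see Section~\ref{s:explicit}.

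\begin{proposition}\label{prop:explicit}
Let $\kappa=0$ and $\delta\in(0,1)$. Suppose that $\ell=\sqrt n-\sqrt p-\{2\log(N/\delta)\}^{1/2}>\sqrt p$. There is an event $\mathcal E$ of probability at least $1-\delta$ such that the maximum likelihood fit satisfies
\[
\E\{\one_{\mathcal E}(\tilde B-B)(\tilde B-B)^\top\}\preceq\Big(\frac{p}{\ell^2-p}+\frac{2n+p^2}{n^2}\Big)\Sigma .
\]
\end{proposition}

For $N=9{,}284$, $n=119$, $p=1$ and $\delta=0.05$, the sizes of the low-fidelity storm surge experiment after centering, the factor on the right is below $0.06$.

\subsection{Separable Autoregressive Cokriging}

\subsubsection{Model Formulation}

Consider $m$ fidelity levels with outputs $y_t(x)\in\R^N$. Let $y_1=\delta_1$ and
\[
y_t(x)=\gamma_{t-1}y_{t-1}(x)+\delta_t(x),\qquad t=2,\ldots,m.
\]
The $\delta_t$ are independent Gaussian processes with means $\beta_t^\top f_t(x)$ and covariances $k_t(x,x')\Sigma_t$, where $f_t(x)\in\R^{q_t}$. The scalars $\gamma_t$ and the input correlations $k_t$ are known, while $\beta_t$ and $\Sigma_t=B_tB_t^\top$ are unknown. Level $t$ is run on a design $\cX_t$ of size $n_t$, with $\cX_1\supset\cdots\supset\cX_m$. Thus the $n_t\times N$ matrix $\Delta_t$ of values of $\delta_t$ on $\cX_t$ is observed. We assume that the basis matrix $F_t$ on $\cX_t$ has full column rank and that the correlation matrix $R_t$ is nonsingular.

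Put $n_t^*=n_t-q_t$, and choose an $n_t^*\times n_t$ matrix $K_t$ with $K_tF_t=0$ and $K_tR_tK_t^\top=I$. Then $Y_t^*=K_t\Delta_t$ has independent $\cN(0,\Sigma_t)$ rows. Each level has its own neighbor sets of size at most $p$, and $\kappa_t$ denotes \eqref{eq:kappa} for $\Sigma_t$.

\subsubsection{Posterior Inference}

Under a flat prior on $\beta_t$, the posterior of $\Sigma_t$ depends on the data only through $Y_t^*$, and we take it to be \eqref{eq:post}. Fix a new input $x_0$. The universal kriging predictor $\hat\delta_t(x_0)$ does not involve $\Sigma_t$. Its error is $\cN(0,\rho_t\Sigma_t)$ for a known scalar $\rho_t$, and is independent of the contrasts $Y_t^*$. Let $g_t=\prod_{s=t}^{m-1}\gamma_s$, $\psi_t=g_t^2\rho_t$ and $\mu=\sum_tg_t\hat\delta_t(x_0)$. A draw from the posterior predictive distribution of $y_m(x_0)$, and a draw from the predictive distribution that knows every $\Sigma_t$, are
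\[
\tilde y=\mu+\sum_{t=1}^m\psi_t^{1/2}\tilde B_t\varepsilon_t,\qquad
y^{\rm or}=\mu+\sum_{t=1}^m\psi_t^{1/2}B_t\varepsilon_t ,
\]
with independent $\varepsilon_t\sim\cN(0,I)$. Assuming that some $\psi_t$ is positive, the share of level $t$ in the predictive variance of an aggregate is $\omega_t=\psi_tv^\top\Sigma_tv/\sum_s\psi_sv^\top\Sigma_sv$. The next result is proved in Section~\ref{s:cover}.

\begin{proposition}\label{prop:cover}
Suppose that $p+2\le cn_t^*$ and $\kappa_t\le c$ for every $t$. For $\alpha\in(0,1)$, let $J$ be the equal-tailed $1-\alpha$ posterior predictive interval for $v^\top y_m(x_0)$. For every value of the parameters and every $v\neq0$,
\begin{equation}\label{eq:cover}
\big|\Prob\{v^\top y_m(x_0)\in J\}-(1-\alpha)\big|\le C_\alpha\sum_{t=1}^m\omega_t\Big(\frac p{n_t^*}+\kappa_t^{1/2}\Big),
\end{equation}
where $C_\alpha$ depends only on $\alpha$. Moreover,
\begin{equation}\label{eq:couple}
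\E\{(\tilde y-y^{\rm or})(\tilde y-y^{\rm or})^\top\}\preceq C\sum_{t=1}^m\psi_t\Big(\frac p{n_t^*}+\kappa_t\Big)\Sigma_t .
\end{equation}
\end{proposition}

Proposition~\ref{prop:cover} shows that the emulator is calibrated at every spatial resolution. The small high-fidelity sample size enters \eqref{eq:cover} only in proportion to the share $\omega_m$ of variance that the lower levels leave unexplained. Nonlinear hazard measures are covered by \eqref{eq:couple}. For instance, consider the flood volume $\sum_jw_j(y_j-z_j)_+$ with cell areas $w_j$ and ground heights $z_j$. Its values at $\tilde y$ and $y^{\rm or}$ differ in expected absolute value by at most $C\max_t(p/n_t^*+\kappa_t)^{1/2}\sum_jw_j\sigma_j$, where $\sigma_j^2=\sum_t\psi_t(\Sigma_t)_{jj}$.

\section{Testbed Examples}\label{sec:testbed}

\subsection{Experimental Design}

We examine three correctly specified models in which the error can be calculated or bounded below.

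\emph{Example A (one regression).} Here $N=p+1$. The outputs $y_1,\ldots,y_p$ are independent $\cN(0,1)$, and $y_N=a^\top y_{1:p}+\varepsilon_N$ with $\varepsilon_N\sim\cN(0,1)$ independent of them.

\emph{Example B (a deep forest).} Here $\Sigma=I$. The neighbor graph consists of $M$ disjoint complete $p$-ary trees of height $\ell$. Leaves come first in the ordering and have no neighbors. The neighbors of any other node are the $p$ nodes directly below it. The aggregate is the average of the $M$ roots.

\emph{Example C (a star).} Here $p=1$, $N\geq2$, $y_1=\varepsilon_1$ and $y_j=a_jy_1+\varepsilon_j$ for $j\ge2$, with independent $\varepsilon_j\sim\cN(0,1)$.

\subsection{Emulation Results}

The following proposition is proved in Section~\ref{s:examples}.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item[(a)] In Example A, every estimator $\hat B$ satisfies
\[
\sup_{a}\frac{\E|(\hat B-B)^\top e_N|^2}{\Sigma_{NN}}\ge\frac{p}{2(n+p)} .
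\]
\item[(b)] In Example B, let $n\ge p+2$ and use the maximum likelihood fit. As $M\to\infty$, $V(v)$ converges in probability to $\bar V_\ell$, where $\bar V_0=1$ and
\[
\bar V_{\ell+1}=\frac{n-p}{n}+\vartheta\,\bar V_\ell,\qquad
\vartheta=1+\frac{(n-1)(2p-n)}{n(n-p-1)} .
\]
Thus $\bar V_\ell$ grows exponentially in $\ell$ if $n<2p$, grows linearly if $n=2p$, and stays bounded if $n>2p$.
\item[(c)] In Example C, suppose that an estimator satisfies $K^{-1}\Sigma\preceq\hat\Sigma\preceq K\Sigma$ with probability at least $1/2$ for every $(a_2,\ldots,a_N)$. Then $K^2>(N-1)/\{200(n+1)\}$.
\end{enumerate}
\end{proposition}

Part (a) shows that the rate $p/n$ in \eqref{eq:loewner} is minimax. Part (b) shows that the accumulation of errors is a real phenomenon, which well-posed individual regressions do not prevent. With $n=60$ and $p=40$, every regression has $20$ or more residual degrees of freedom, yet the fitted variance of the aggregate more than doubles with each layer. A condition of the form $n\ge Cp$ with $C>2$ is therefore necessary. Part (c) shows that a supremum over all $v$ cannot be moved inside the expectations in Theorem~\ref{thm:main}, for any estimator. The dependence on the dimension $k$ in \eqref{eq:subspace} cannot be removed.

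\section{Multifidelity Emulation of Elliptic Spatial Fields}\label{sec:elliptic}

\subsection{Spatial Fields and Neighbor Sets}

Let $\mathcal D\subset\R^d$ be a bounded Lipschitz domain and $s>d/2$ an integer. Let $\mathcal L:H^s_0(\mathcal D)\to H^{-s}(\mathcal D)$ be linear, symmetric, positive, bounded and bijective. Assume that $\mathcal L$ is local, meaning that $\int u\,\mathcal Lw=0$ when $u$ and $w$ have disjoint supports. Its coefficients may be rough and are unknown. Let $\Sigma$ be the Green's function of $\mathcal L$ evaluated at sites $\mathcal S=\{z_1,\ldots,z_N\}\subset\mathcal D$ that satisfy
\[
\min_{i\ne j}\operatorname{dist}(z_i,\{z_j\}\cup\partial\mathcal D)\ge\delta_0\max_{z\in\mathcal D}\operatorname{dist}(z,\mathcal S\cup\partial\mathcal D).
\]
Use the maximin ordering, in which $z_j$ maximizes $\ell_j=\operatorname{dist}(z_j,\{z_1,\ldots,z_{j-1}\}\cup\partial\mathcal D)$ among the remaining sites. Set $\cC_j=\{i<j:|z_i-z_j|\le\rho\ell_j\}$. We use one published result.

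\begin{result}[Sch\"afer, Katzfuss and Owhadi, 2021, Section 3.3]\label{res:sko}
There is a constant $C'$, depending only on $d$, $\mathcal D$, $s$, $\|\mathcal L\|$, $\|\mathcal L^{-1}\|$ and $\delta_0$, such that $\rho\ge C'\log(N/\epsilon)$ implies $\kappa\le\epsilon$ for $\epsilon\in(0,1)$.
\end{result}

\subsection{Emulation Results}

The sites before $z_j$ are at least $\ell_j$ apart, so $p\le(2\rho+1)^d$ by comparing volumes. Taking $\epsilon=n^{-2}$ in Result~\ref{res:sko} and applying Proposition~\ref{prop:cover} gives the following.

\begin{proposition}\label{prop:elliptic}
Suppose that each $\Sigma_t$ is of the above form, with common bounds on the operator norms. Let $n=\min_tn_t^*$ and $\rho=C'\log(Nn^2)$. There is a constant $C''$, depending on the same quantities as $C'$, such that if $n\ge C''\log^d(Nn)$, then the coverage error for every aggregate is at most $C_\alpha C''\log^d(Nn)/n$, and
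\[
\E\{(\tilde y-y^{\rm or})(\tilde y-y^{\rm or})^\top\}\preceq \frac{C''\log^d(Nn)}{n}\sum_t\psi_t\Sigma_t .
\]
\end{proposition}

Proposition~\ref{prop:elliptic} gives a rule for the neighbor sets that does not require the coefficients of $\mathcal L$. The number of runs is of the order that Chen and Sanz-Alonso (2024) require for the precision matrix of these fields. Here it yields relative accuracy for the covariance at every spatial scale, using ordinary local regressions. The logarithms come only from the number of neighbors needed to make $\kappa$ small.

\section{Discussion}\label{sec:discussion}

We have shown that the number of runs needed by a sparse Cholesky emulator is governed by the size of its neighbor sets. Once $n\ge Cp$, neither the number of outputs nor the depth of the graph contributes to the error for an aggregate. Since Theorem~\ref{thm:main} concerns only the regressions, it applies equally to other uses of Gaussian Bayesian networks with known structure.

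The results have limits. The input correlations are treated as known, and the neighbor sets may not depend on the outputs. We analyze the vague limit of the conjugate prior. Some such restriction is needed for uniformity, because a fixed $\lambda>0$ dominates the posterior when $\Sigma$ is scaled toward zero. The divergence $\kappa$ is a sum over all sites, so for a fixed $p$ and an inexact model it may grow with $N$. In particular, we do not claim that one neighbor makes $\kappa$ small for storm surge. Finally, emulators based on principal components are not covered.

Several questions remain. One is the exact threshold for bounded error, which for maximum likelihood lies between $2p$ and the large multiple of $p$ in our proof. Another is whether, for spatial fields, $\kappa$ can be replaced by a measure of bias that is specific to the aggregate. A third is to include estimation of the input correlations.

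\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bhattacharyya, A., Choo, D., Gajjala, R., Gayen, S., and Wang, Y. (2022). Learning sparse fixed-structure Gaussian Bayesian networks. In \emph{AISTATS}. arXiv:2107.10450.
\item Bickel, P. J. and Levina, E. (2008). Regularized estimation of large covariance matrices. \emph{Ann. Statist.}, 36:199--227.
\item Chen, J. and Sanz-Alonso, D. (2024). Precision and Cholesky factor estimation for Gaussian processes. arXiv:2412.08820.
\item Conti, S. and O'Hagan, A. (2010). Bayesian emulation of complex multi-output and dynamic computer models. \emph{J. Statist. Plann. Inference}, 140:640--651.
\item Cui, T., Liu, S., and Tong, X. T. (2024). Stein's method for marginals on large graphical models. arXiv:2410.11771.
\item Daskalakis, C., Kandiros, V., and Yao, R. (2025). Learning Gaussian DAG models without condition number bounds. arXiv:2511.06164.
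\item Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, volume 1, 317--366. North-Holland.
\item de la Pe\~na, V. H., Lai, T. L., and Shao, Q.-M. (2009). \emph{Self-Normalized Processes}. Springer.
\item Derrickson, C., Montoison, A., Rao, V., Geoga, C. J., and Anitescu, M. (2026). Fast nonparametric estimation of sparse precision matrices with a priori sparsity structure. arXiv:2611.03462.
\item Huang, D., Niles-Weed, J., Tropp, J. A., and Ward, R. (2022). Matrix concentration for products. \emph{Found. Comput. Math.}, 22:1767--1799.
\item Kennedy, M. C. and O'Hagan, A. (2000). Predicting the output from a complex computer code when fast approximations are available. \emph{Biometrika}, 87:1--13.
\item Kidd, B. and Katzfuss, M. (2022). Bayesian nonstationary and nonparametric covariance estimation for large spatial data. \emph{Bayesian Anal.}, 17:291--351.
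\item Lee, K. and Lee, J. (2021). Estimating large precision matrices via modified Cholesky decomposition. \emph{Statist. Sinica}, 31:173--196.
\item Lee, K., Lee, J., and Lin, L. (2019). Minimax posterior convergence rates and model selection consistency in high-dimensional DAG models based on sparse Cholesky factors. \emph{Ann. Statist.}, 47:3413--3437.
\item Liu, Y. and Ren, Z. (2020). Minimax estimation of large precision matrices with bandable Cholesky factor. \emph{Ann. Statist.}, 48:2428--2454.
\item McCrimmon, C. S. and Ma, P. (2026). Multivariate Gaussian process emulation for multifidelity computer models with high-dimensional spatial outputs. arXiv:2603.27463.
\item Nino-Ruiz, E. D., Sandu, A., and Deng, X. (2018). An ensemble Kalman filter implementation based on modified Cholesky decomposition for inverse covariance matrix estimation. \emph{SIAM J. Sci. Comput.}, 40:A867--A886.
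\item Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.}, 22:1679--1706.
\item Pourahmadi, M. (1999). Joint mean-covariance models with applications to longitudinal data: unconstrained parameterisation. \emph{Biometrika}, 86:677--690.
\item Sch\"afer, F., Katzfuss, M., and Owhadi, H. (2021). Sparse Cholesky factorization by Kullback--Leibler minimization. \emph{SIAM J. Sci. Comput.}, 43:A2019--A2046.
\item Vecchia, A. V. (1988). Estimation and model identification for continuous spatial processes. \emph{J. Roy. Statist. Soc. B}, 50:297--312.
\item Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
\item Verzelen, N. (2010). Adaptive estimation of covariance matrices via Cholesky decomposition. \emph{Electron. J. Stat.}, 4:1113--1150.
\end{list}
\normalsize

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}
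\begin{center}{\Large\bf Supplementary Material}\end{center}

Section~\ref{s:tech} proves Theorem~\ref{thm:main} and Propositions~\ref{prop:explicit} and~\ref{prop:cover}. Its central step is Lemma~\ref{lem:core}. Section~\ref{s:examples} proves Proposition~\ref{prop:sharp}.

\section{Technical Results}\label{s:tech}

\subsection{The Error Recursion}\label{s:rec}

We assume $\kappa=0$, so that $B=B^\circ$, until the last step of Section~\ref{s:main}. Write $Y=ZB^\top$, where $Z=[Z_1,\ldots,Z_N]$ has independent $\cN(0,1)$ entries. Define
\[
T=\tilde B^\top B^{-\top},\qquad t_j=Te_j .
\]
For $u=B^\top v$ we have
\begin{equation}\label{eq:dict}
|u|^2=v^\top\Sigma v,\qquad |Tu|^2=v^\top\tilde\Sigma v,\qquad (T-I)u=(\tilde B-B)^\top v .
\end{equation}
Let $b_j=B^\top e_j$, let $G_j$ be the matrix with columns $b_k$, $k\in\cC_j$, and let $\cW_j$ be its column space. Then $X_j=ZG_j$ and $Y_j=X_ja_j+d_j^{1/2}Z_j$. The identities $(I-A)B=D^{1/2}$ and $(I-\tilde A)\tilde B=\tilde D^{1/2}$ read
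\[
b_j=G_ja_j+d_j^{1/2}e_j,\qquad Tb_j=TG_j\tilde a_j+\tilde d_j^{1/2}e_j .
\]
Applying $T$ to the first and comparing with the second gives
\begin{equation}\label{eq:rec}
t_j=H_jw_j+s_je_j,\qquad H_j=TG_j(X_j^\top X_j)^{-1/2},\qquad s_j=(\tilde d_j/d_j)^{1/2}.
\end{equation}
Here $w_j=\xi_j$ for the maximum likelihood fit and $w_j=\xi_j+s_j\zeta_j$ for the posterior fit, where $\xi_j=(X_j^\top X_j)^{-1/2}X_j^\top Z_j$. If $\cC_j$ is empty, we set $H_j=0$.

Let $\cF_j$ be generated by $(Z_k,U_k,\zeta_k)_{k\le j}$, and write $\E_j=\E(\cdot\mid\cF_j)$. Call a vector \emph{$j$-supported} if its coordinates after the $j$th vanish. Vectors in $\cW_j$ are $(j-1)$-supported. By induction, $t_j$ is $\cF_j$-measurable and $j$-supported, while $H_j$ is $\cF_{j-1}$-measurable with $(j-1)$-supported columns. Given $\cF_{j-1}$, the variables $\xi_j\sim\cN(0,I)$ and $\mathrm{RSS}_j/d_j\sim\chi^2_{n-p_j}$ are independent. Hence $s_j$ is independent of $\cF_{j-1}$, and given $\cF_{j-1}$ and $s_j$, the vector $w_j$ is $\cN(0,\sigma^2I)$ with $\sigma^2\le1+s_j^2$. The quantity to be controlled is
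\begin{equation}\label{eq:h}
h_j=\|H_j\|=\sup_{0\ne u\in\cW_j}\frac{|Tu|}{|Zu|}.
\end{equation}

\begin{lemma}\label{lem:step}
There is an absolute $c_1>0$ such that the following hold when $q\ge2$ and $p+q\le c_1n$. First,
\begin{equation}\label{eq:s}
\|s_j-1\|_q\le C\{(q/n)^{1/2}+p/n\},\qquad \|s_j\|_q\le2,\qquad |\E s_j^2-1|\le Cp/n .
\end{equation}
Second, if $x$ is $\cF_{j-1}$-measurable and $(j-1)$-supported, and $a\in\R$, then
\begin{align}
(\E_{j-1}|x+at_j|^q)^{2/q}&\le|x|^2+a^2\{4+5(p+q)h_j^2\},\label{eq:stepa}\\
(\E_{j-1}|x+a(t_j-e_j)|^q)^{2/q}&\le|x|^2+a^2\{\|s_j-1\|_q^2+5(p+q)h_j^2\}.\label{eq:stepb}
\end{align}
Third, if $x$ is an $\cF_{j-1}$-measurable scalar and $u$ is a nonrandom unit vector, then
\begin{equation}\label{eq:stepc}
(\E_{j-1}|x+a\,u^\top H_jw_j|^q)^{2/q}\le x^2+5qa^2h_j^2 .
\end{equation}
\end{lemma}

\begin{proof}
The variable $s_j$ has the law of $\chi_{n-p_j}/\sqrt n$ or of $\chi_{n-p_j}/\chi_{\nu_j}$, with independent numerator and denominator. We have $\|\chi_k-\sqrt k\|_{2q}\le C\sqrt q$ for $k\geq1$, and $\E\chi_k^{-2i}\le(k-2i)^{-i}$ for integers $0<i<k/2$. The Cauchy--Schwarz inequality gives the first bound in \eqref{eq:s}, and the second follows for small $c_1$. The third holds because $\E s_j^2$ equals $(n-p_j)/n$ or $(n-p_j)/(\nu_j-2)$.

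For fixed $x$ and $H$ and standard Gaussian $\xi$, let $f(\theta)=\E|x+\sqrt\theta H\xi|^q$. Gaussian integration by parts and Jensen's inequality give
\[
f'(\theta)\le\tfrac q2\{\|H\|_F^2+(q-2)\|H\|^2\}f(\theta)^{1-2/q}.
\]
Integrating over $[0,1]$,
\[
(\E|x+H\xi|^q)^{2/q}\le|x|^2+\|H\|_F^2+(q-2)\|H\|^2 .
\]
The last two terms sum to at most $(p+q)\|H\|^2$ if $H$ has at most $p$ columns, and to at most $q\|H\|^2$ if it has one row. Apply this conditionally on $\cF_{j-1}$ and $s_j$. Then average over $s_j$, using Minkowski's inequality in $L^{q/2}$ and $\|1+s_j^2\|_{q/2}\le5$. This proves \eqref{eq:stepc} and shows that
\[
(\E_{j-1}|x+aH_jw_j|^q)^{2/q}\le|x|^2+5(p+q)a^2h_j^2 .
\]
Finally, $e_j$ is orthogonal to $x+aH_jw_j$. Adding $as_je_j$ or $a(s_j-1)e_j$ therefore adds $a^2s_j^2$ or $a^2(s_j-1)^2$ to the squared norm, and Minkowski's inequality gives \eqref{eq:stepa} and \eqref{eq:stepb}.
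\end{proof}

We also need a small-ball bound. For $\xi\sim\cN(0,I_k)$, $x\in\R^k$ and $\tau,\rho>0$,
\begin{equation}\label{eq:ball}
\Prob(|x+\sqrt\tau\,\xi|^2\le\rho k)\le(e\rho/\tau)^{k/2}.
\end{equation}
This follows from Markov's inequality and $\E\exp\{-|x+\sqrt\tau\xi|^2/(2\rho)\}\le(1+\tau/\rho)^{-k/2}$.

\subsection{Moments Weighted by Likelihood Ratios}\label{s:core}

Set $c_0=\min\{c_1/5,\;1/(50\cdot648^2)\}$. Throughout this subsection $r=c_0n$, and we assume $p+1\le r$. For a positive definite $N\times N$ matrix $\Gamma$, let
\[
L_\Gamma=(\det\Gamma)^{-n/2}\exp\big[-\tfrac12\tr\{Z(\Gamma^{-1}-I)Z^\top\}\big].
\]
This is the likelihood ratio at $Z$ of $n$ draws from $\cN(0,\Gamma)$ against $n$ draws from $\cN(0,I)$. For a random vector $X$, define the norm
\[
[X]=\sup_\Gamma\big\{\E\big(|X|^rL_\Gamma^{1/2}\big)\big\}^{1/r}.
\]
Taking $\Gamma=I$ shows that $\|X\|_r\le[X]$, and Jensen's inequality gives $[1]\le1$. The family of weights is closed under conditioning: $\E_jL_\Gamma=L_{\Gamma_j}$, where $\Gamma_j$ is block diagonal with blocks $\Gamma_{1:j,1:j}$ and $I$.

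\begin{lemma}\label{lem:weighted}
Let $x$ be $\cF_{l-1}$-measurable and $(l-1)$-supported, let $a\in\R$, and let $E$ be an event with $\Prob(E\mid\cF_{l-1})\le\pi$ almost surely, for a constant $\pi$. Then
\[
[(x+at_l)\one_E]^2\le\pi^{1/(2r)}\big\{[x]^2+a^2(4+25r[h_l]^2)\big\}.
\]
\end{lemma}

\begin{proof}
Apply the conditional H\"older inequality with exponents $4$, $4$ and $2$, and then \eqref{eq:stepa} with $q=4r$. Since $p+4r\le5r\le c_1n$,
\begin{align*}
\E_{l-1}\big(|x+at_l|^r\one_EL_\Gamma^{1/2}\big)
&\le(\E_{l-1}|x+at_l|^{4r})^{1/4}\,\pi^{1/4}\,L_{\Gamma_{l-1}}^{1/2}\\
&\le\pi^{1/4}\{|x|^2+a^2(4+25rh_l^2)\}^{r/2}L_{\Gamma_{l-1}}^{1/2}.
\end{align*}
Take expectations and use Minkowski's inequality in $L^{r/2}$ of the measure $L_{\Gamma_{l-1}}^{1/2}d\Prob$, whose mass is at most one. Then take the supremum over $\Gamma$.
\end{proof}

The next lemma says that the fitted variance of an aggregate cannot be large when its sample variance is small. The bound does not depend on the true variance $|u|^2$.

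\begin{lemma}\label{lem:local}
Let $\Lambda^2=4+25r\max_{l<j}[h_l]^2$. For every nonrandom $(j-1)$-supported vector $u$,
\[
\big[\,Tu\;\one\{|Zu|^2\le2n\}\big]\le12\Lambda .
\]
\end{lemma}

\begin{proof}
Let $E=\{|Zu|^2\le2n\}$ and $\tau_l=\sum_{k\ge l}u_k^2$. Since $\tau_l$ is nonincreasing, the sets
\[
I_0=\{l<j:\tau_l\le2e\},\qquad I_b=\{l<j:2e\,4^{b-1}<\tau_l\le2e\,4^b\},\quad b\ge1,
\]
are intervals that partition $\{1,\ldots,j-1\}$. They satisfy $\sum_{l\in I_b}u_l^2\le2e\,4^b$.

Consider a nonempty $I_b$ with last index $l^*$. Given $\cF_{l^*-1}$, the vector $Zu$ is Gaussian with covariance $\tau_{l^*}I_n$. By \eqref{eq:ball}, $\Prob(E\mid\cF_{l^*-1})\le\pi_b$, where $\pi_0=1$ and $\pi_b=4^{-(b-1)n/2}$ for $b\ge1$. Build the sum $\sum_{l\in I_b}u_lt_l$ one term at a time. Apply Lemma~\ref{lem:weighted} with the sure event for each $l<l^*$, and with $E$ for $l^*$. This gives
\[
\Big[\one_E\sum_{l\in I_b}u_lt_l\Big]\le\pi_b^{1/(4r)}\,(2e)^{1/2}\,2^b\Lambda .
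\]
Because $n\ge8r$, we have $\pi_b^{1/(4r)}\le4^{-(b-1)}$ for $b\ge1$. Summing over $b$,
\[
[Tu\,\one_E]\le(2e)^{1/2}\Big(1+\sum_{b\ge1}2^b4^{-(b-1)}\Big)\Lambda=5(2e)^{1/2}\Lambda\le12\Lambda .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:core}
For every $j$, $[h_j]^2\le8\cdot648^2/n$.
\end{lemma}

\begin{proof}
We use induction on $j$. The claim is trivial when $\cC_j$ is empty, which includes $j=1$. Assume it for all $l<j$, so that $\Lambda$ in Lemma~\ref{lem:local} is finite.

For each $\Gamma$, give $\cW_j$ the norm $(u^\top\Gamma u)^{1/2}$. Fix a $1/4$-net $\mathcal M_\Gamma$ of its unit sphere with at most $9^p$ points (Vershynin, 2018, Section 4.2), and let
\[
E_\Gamma=\{n/2\le|Zu|^2\le2n\ \text{ for all }u\in\mathcal M_\Gamma\}.
\]

\emph{On $E_\Gamma$.} The norm of a linear map is at most $4/3$ times its maximum over a $1/4$-net. Thus $|Zu|\le\frac43\sqrt{2n}$ on the unit sphere. Approximating by a point of the net then gives $|Zu|\ge\sqrt{n/2}-\frac13\sqrt{2n}=\frac16\sqrt{2n}$ on the unit sphere. By \eqref{eq:h}, $h_j\le6n^{-1/2}\max_{u\in\mathcal M_\Gamma}|Tu|$. Lemma~\ref{lem:local}, applied to each point of the net, yields
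\begin{equation}\label{eq:fit}
\E\big(h_j^r\one_{E_\Gamma}L_\Gamma^{1/2}\big)\le9^p(72\Lambda/\sqrt n)^r .
\end{equation}

\emph{Off $E_\Gamma$.} For $u\in\mathcal M_\Gamma$ and $\theta\in\{1/2,2\}$, let $\Gamma(u,\theta)=\Gamma+(\theta-1)\Gamma uu^\top\Gamma$. This matrix is positive definite, with determinant $\theta\det\Gamma$ and inverse $\Gamma^{-1}-(1-\theta^{-1})uu^\top$. Hence
\[
L_{\Gamma(u,\theta)}/L_\Gamma=\theta^{-n/2}\exp\{\tfrac12(1-\theta^{-1})|Zu|^2\}.
\]
If $|Zu|^2>2n$ and $\theta=2$, the logarithm of this ratio exceeds $n(1-\log2)/2$. If $|Zu|^2<n/2$ and $\theta=1/2$, it exceeds $n(2\log2-1)/4$. Both numbers exceed $n/11$. Therefore
\begin{equation}\label{eq:move}
\one_{E_\Gamma^c}L_\Gamma^{1/2}\le e^{-n/22}\sum_{u\in\mathcal M_\Gamma}\sum_{\theta\in\{1/2,2\}}L_{\Gamma(u,\theta)}^{1/2}.
\end{equation}

\emph{Closing the induction.} For $k>0$ let $h=\min(h_j,k)$, so that $[h]\le k<\infty$. Combine \eqref{eq:fit} and \eqref{eq:move}, and take the supremum over $\Gamma$:
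\[
[h]^r\le9^p(72\Lambda/\sqrt n)^r+2\cdot9^pe^{-n/22}[h]^r .
\]
Since $p+1\le r=c_0n$, we have $4\cdot9^p\le9^r\le e^{n/22}$. The last term is thus at most $[h]^r/2$ and can be absorbed. As $(2\cdot9^p)^{1/r}\le9$, we obtain $[h]\le648\Lambda/\sqrt n$. Let $k\to\infty$ and use $25\cdot648^2r/n\le1/2$:
\[
[h_j]^2\le\frac{4\cdot648^2}{n}+\frac12\max_{l<j}[h_l]^2\le\frac{8\cdot648^2}{n}.\qedhere
\]
\end{proof}

\subsection{Derivation of Theorem~\ref{thm:main}}\label{s:main}

\emph{Correct neighbor sets.} Suppose that $p+1\le c_0n$ and $2\le r\le c_0n$. Lemma~\ref{lem:core} gives $\|h_j\|_r\le C/\sqrt n$ for all $j$. By \eqref{eq:dict} it suffices to consider a unit vector $u$. Apply \eqref{eq:stepb} and Minkowski's inequality successively to the partial sums of $(T-I)u=\sum_ju_j(t_j-e_j)$. With \eqref{eq:s}, this gives
\begin{equation}\label{eq:Ru}
\|(T-I)u\|_r^2\le\sum_ju_j^2\{\|s_j-1\|_r^2+5(p+r)\|h_j\|_r^2\}\le C(p+r)/n ,
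\end{equation}
which is \eqref{eq:m1}. Next,
\[
|Tu|^2-1=2\sum_ju_j\,u^\top H_jw_j+2\sum_ju_j^2(s_j-1)+|(T-I)u|^2 .
\]
In $L^r$, the first sum is at most $C(r/n)^{1/2}$ by iterating \eqref{eq:stepc}, and the second is bounded by \eqref{eq:s}. If $2r\le c_0n$, the last term is at most $C(p+r)/n$ by \eqref{eq:Ru}. This proves \eqref{eq:m2}.

By \eqref{eq:rec}, $\E(t_i^\top t_j)=0$ for $i<j$. Also $\E|t_j|^2=\E s_j^2+\E|H_jw_j|^2$, and $\E|H_jw_j|^2\le5p\,\E h_j^2\le Cp/n$. Thus $\E|Tu|^2=\sum_ju_j^2\E|t_j|^2$ is within $Cp/n$ of one, which is \eqref{eq:m3}.

\emph{Arbitrary neighbor sets.} Take $c=\min(c_0/8,1/36)$. Let $P=(B^\circ)^{-1}B$, which is lower triangular with positive diagonal, and let $\Gamma=PP^\top$. Since $x^2-1-2\log x\ge(x-1)^2$ for $x>0$,
\[
2\kappa=\sum_{j>k}P_{jk}^2+\sum_j(P_{jj}^2-1-2\log P_{jj})\ge\|P-I\|_F^2 .
\]
It follows that
\begin{equation}\label{eq:bias}
|(B-B^\circ)^\top v|\le(2\kappa)^{1/2}|B^{\circ\top}v|,\qquad
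\Big|\frac{v^\top\Sigma^\circ v}{v^\top\Sigma v}-1\Big|\le C\kappa^{1/2},
\end{equation}
and that $\|\Gamma-I\|_F^2\le18\kappa\le1/2$.

Let $\E^\circ$ and $\|\cdot\|^\circ_r$ refer to data generated from $\Sigma^\circ$, for which the neighbor sets are correct. With $Z=Y(B^\circ)^{-\top}$, the true law of the data has density $L_\Gamma$ with respect to that law. If $\lambda_i$ are the eigenvalues of $\Gamma$, then
\[
\E^\circ L_\Gamma^2=\prod_i\{1-(\lambda_i-1)^2\}^{-n/2}\le e^{18n\kappa}.
\]
Put $r'=r+n\kappa$. For any function $X$ of the data and the posterior draw, the Cauchy--Schwarz inequality gives
\[
\|X\|_r\le\|X\|_{r'}\le\|X\|_{2r'}^\circ\,(\E^\circ L_\Gamma^2)^{1/(2r')}\le e^9\|X\|^\circ_{2r'} .
\]
Since $4r'\le c_0n$, the bounds for correct neighbor sets apply with exponent $2r'$. Use them with $X=(\tilde B-B^\circ)^\top v$ and with $X=v^\top\tilde\Sigma v/v^\top\Sigma^\circ v-1$. Together with \eqref{eq:bias}, this proves \eqref{eq:m1} and \eqref{eq:m2}.

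If $n\kappa>1$, then \eqref{eq:m3} follows from \eqref{eq:m2} with $r=2$. If $n\kappa\le1$, the second choice of $X$ satisfies
\[
|\E X-\E^\circ X|\le\|X\|_2^\circ(e^{18n\kappa}-1)^{1/2}\le C(n^{-1/2}+p/n)(n\kappa)^{1/2}\le C(\kappa^{1/2}+p/n).
\]
Since $|\E^\circ X|\le Cp/n$, this and \eqref{eq:bias} give \eqref{eq:m3}. \qed

\subsection{Derivation of Proposition~\ref{prop:explicit}}\label{s:explicit}

Let $\mathcal E_j\in\cF_{j-1}$ be the event that $|Zu|\ge\ell|u|$ for all $u\in\cW_j$. The smallest singular value of an $n\times p_j$ standard Gaussian matrix falls below $\sqrt n-\sqrt{p_j}-x$ with probability at most $e^{-x^2/2}$ (Davidson and Szarek, 2001). Hence $\mathcal E=\bigcap_j\mathcal E_j$ has probability at least $1-\delta$.

Define $T'$ column by column through $t_j'=H_j'\xi_j+s_je_j$, where $H_j'=\one_{\mathcal E_j}T'G_j(X_j^\top X_j)^{-1/2}$. Then $T'=T$ on $\mathcal E$. As in Section~\ref{s:main}, the $t_j'$ are orthogonal in $L^2$, and so are the $t_j'-e_j$. Summing over an orthonormal basis of $\cW_j$ gives
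\[
\E\|H_j'\|_F^2\le(p/\ell^2)\max_{i<j}\E|t_i'|^2 .
\]
Since $\E|t_j'|^2\le1+\E\|H_j'\|_F^2$, induction yields $\E|t_j'|^2\le\ell^2/(\ell^2-p)$ and $\E\|H_j'\|_F^2\le p/(\ell^2-p)$. Finally, $\E(s_j-1)^2\le\E(s_j^2-1)^2\le(2n+p^2)/n^2$. The claim follows from \eqref{eq:dict} and
\[
\E|(T'-I)u|^2=\sum_ju_j^2\{\E\|H_j'\|_F^2+\E(s_j-1)^2\}. \qed
\]

\subsection{Derivation of Proposition~\ref{prop:cover}}\label{s:cover}

The bound \eqref{eq:couple} follows from \eqref{eq:loewner}, because the $\varepsilon_t$ are independent of each other and of the fits.

For the coverage, let $Y^*=(Y_1^*,\ldots,Y_m^*)$, and standardize $v^\top\{y_m(x_0)-\mu\}$ by its true standard deviation. The result is $\cN(0,1)$ and independent of $Y^*$. Its predictive law is $\cN(0,V)$ mixed over the posterior of $V=\sum_t\omega_tV_t(v)$, where $V_t(v)$ is the variance ratio at level $t$. By \eqref{eq:m2}, \eqref{eq:m3} and convexity,
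\begin{equation}\label{eq:Vmom}
|\E(V-1)|+\E(V-1)^2\le C\sum_t\omega_t(p/n_t^*+\kappa_t^{1/2}).
\end{equation}

Let $\Phi$ and $\phi$ be the standard normal distribution function and density, and put $\Psi(x,V)=2\Phi(x/\sqrt V)-1$ for $x\ge0$. The standardized interval is $[-Q,Q]$, where $Q$ is the function of $Y^*$ that solves $\E\{\Psi(Q,V)\mid Y^*\}=1-\alpha$. Its coverage is $\E\Psi(Q,1)$. The first two derivatives of $\Psi$ in $V$ are bounded on $[1/2,3/2]$, uniformly in $x$. As $\Psi$ and $x\phi(x)$ are bounded, for all $x\ge0$ and $V>0$ we have
\begin{align*}
|\Psi(x,V)-\Psi(x,1)|&\le C|V-1|,\\
|\Psi(x,V)-\Psi(x,1)+x\phi(x)(V-1)|&\le C(V-1)^2 .
\end{align*}
Let $D_1=\E(V-1\mid Y^*)$ and $D_2=\E\{(V-1)^2\mid Y^*\}$. Taking conditional expectations at $x=Q$ gives
\[
|\Psi(Q,1)-(1-\alpha)|\le CD_2^{1/2},\qquad |\Psi(Q,1)-(1-\alpha)-Q\phi(Q)D_1|\le CD_2 .
\]
Let $z=\Phi^{-1}(1-\alpha/2)$. The quantity $x\phi(x)$ is bounded, and near $x=z$ it is a smooth function of $\Psi(x,1)$. The first inequality therefore gives $|Q\phi(Q)-z\phi(z)|\le C_\alpha D_2^{1/2}$. Since $|D_1|\le D_2^{1/2}$, the second gives
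\[
|\Psi(Q,1)-(1-\alpha)-z\phi(z)D_1|\le C_\alpha D_2 .
\]
Taking expectations and using \eqref{eq:Vmom} proves \eqref{eq:cover}. \qed

\section{Derivations for the Testbed Examples}\label{s:examples}

\emph{Part (a).} The last row of $B$ is $(a^\top,1)$, so the numerator is at least $\E|\hat a-a|^2$, where $\hat a$ is the corresponding part of $\hat B$. Under the prior $a\sim\cN(0,I/p)$, the Bayes risk is
\[
\E\tr(pI+X_N^\top X_N)^{-1}\ge\frac{p^2}{\E\tr(pI+X_N^\top X_N)}=\frac{p}{p+n}.
\]
The prior mean of $\Sigma_{NN}=1+|a|^2$ is $2$. The supremum of the ratio is at least the ratio of the prior means, which proves the claim.

\emph{Part (b).} Here $B=I$ and $Y=Z$. Let $\bar V_\ell=\E|t_j|^2$ for a node $j$ at height $\ell$, so that $\bar V_0=1$. The vector $t_k$ depends only on the columns of $Z$ in the subtree rooted at $k$, and it is supported on that subtree. It is positively homogeneous of degree one in $Z_k$, and it is unchanged when all columns are rotated by the same orthogonal matrix. Hence $n|t_k|^2/|Z_k|^2$ is independent of $Z_k$ and has the same mean as $|t_k|^2$.

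Let $j$ have height $\ell+1$. The subtrees of its neighbors are disjoint, so \eqref{eq:rec} gives
\begin{align*}
\E|t_j|^2&=\frac{n-p}{n}+\sum_{k\in\cC_j}\E\big\{|t_k|^2(X_j^\top X_j)^{-1}_{kk}\big\}\\
&=\frac{n-p}{n}+\frac{\bar V_\ell}{n}\sum_{k\in\cC_j}\E\big\{|Z_k|^2(X_j^\top X_j)^{-1}_{kk}\big\}.
\end{align*}
The variable $|Z_k|^2(X_j^\top X_j)^{-1}_{kk}$ has the law of $1+\chi^2_{p-1}/\chi^2_{n-p+1}$ with independent terms in the ratio, and its mean is $(n-2)/(n-p-1)$. This gives the recursion with $\vartheta=p(n-2)/\{n(n-p-1)\}$, which equals the stated value. For the average of the roots, $V(v)$ is the mean of $M$ independent copies of $|t_{\rm root}|^2$, and the law of large numbers applies.

\emph{Part (c).} Write $a=(a_2,\ldots,a_N)^\top$, $\hat a=\hat\Sigma_{2:N,1}/\hat\Sigma_{11}$ and $\delta=\hat a-a$. Take $v=(-\delta^\top a,\delta^\top)^\top$. Then $v^\top\Sigma v=|\delta|^2$ and $v^\top\hat\Sigma e_1=\hat\Sigma_{11}|\delta|^2$. If $K^{-1}\Sigma\preceq\hat\Sigma\preceq K\Sigma$, the Cauchy--Schwarz inequality gives
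\[
K|\delta|^2\ge v^\top\hat\Sigma v\ge(v^\top\hat\Sigma e_1)^2/\hat\Sigma_{11}\ge|\delta|^4/K,
\]
so that $|\hat a-a|\le K$.

Under the prior $a\sim\cN(0,I)$, the posterior is Gaussian with covariance $I/(1+|Y_1|^2)$. Suppose that $K^2\le(N-1)/\{200(n+1)\}$. By Markov's inequality, $1+|Y_1|^2\le8(n+1)$ with probability at least $7/8$. On this event, \eqref{eq:ball} bounds the posterior probability of $|\hat a-a|\le K$ by $(8e/200)^{(N-1)/2}<1/3$. The probability of success, averaged over the prior, is then below $1/8+1/3<1/2$. This contradicts the assumption. \qed

\end{document}
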